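# Velocity spectrum of extremely short electromagnetic pulses in a doubly-resonant medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solitary waves of the Maxwell-Duffing-Lorentz model of a doubly-resonant medium are studied for arbitrary positive material parameters. Earlier computations suggested that their velocities fill a band of one-hump waves near a threshold and form a discrete set elsewhere. It is proved that neither is the case. The set of velocities is countably infinite, accumulates at the threshold and has no isolated points, so it is homeomorphic to the rationals. Each admissible velocity carries a single wave, up to translation and sign, and this wave is symmetric. Near the threshold every wave has at least two humps. No genericity or transversality assumption is made.

## 1 Introduction

Materials that respond resonantly to both the electric and the magnetic field can have a negative refractive index [1]. Pulses too short for an envelope description are modeled in such media by Maxwell's equations, coupled to Duffing oscillators for the polarization and to linear oscillators for the magnetization [2, 3]. Frenkel, Gabitov, Maimistov and Roytburd [3] searched numerically for solitary waves of this model at one set of parameters. They reported a continuous band of velocities, $[0.73,0.7642]$, occupied by one-hump waves, and a discrete set of other velocities. They also expected non-symmetric waves to exist.

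The waves are orbits homoclinic to a saddle-center of a reversible Hamiltonian system. When such an orbit is given and unfolds nondegenerately, multi-loop orbits accumulate on it [4, 5, 6]. Near the bifurcation that creates the saddle-center, the separatrices split by an exponentially small amount. One-loop orbits are absent there if a Stokes constant is nonzero [7, 8, 9]. Multi-loop orbits homoclinic to small periodic orbits were constructed near such a bifurcation in [10], where the case of the equilibrium itself was left open.

These results are local in the parameters, and their hypotheses cannot be taken for granted. Stokes constants may vanish and give rise to branches of solitons [11, 12]. Homoclinic orbits may accumulate at the bifurcation through cancellations in the splitting [13]. In other models, solitons in resonance with linear waves do form continuous families [14].

In this paper we determine the topological structure of the whole velocity spectrum for every medium. We show that a continuous band would have to extend to the threshold as a family of one-hump waves. Such a family would then continue, in imaginary time, to zero velocity, where it can be excluded explicitly. The pulse-doubling mechanism used below is that of [5], proved here without a transversality condition. Complex time and expansions in powers of the hyperbolic secant are familiar from [7, 15].

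## 2 Basic equations

In dimensionless form the model is [3]

$$h_\tau+e_\eta=-m_\tau,\quad e_\tau+h_\eta=-q_\tau,\quad q_{\tau\tau}+\omega_1^2q+\gamma q^3=e,\quad m_{\tau\tau}+\omega_2^2m=-\beta h_{\tau\tau}.\tag{1}$$

The constants $\omega_1,\omega_2,\beta,\gamma$ are arbitrary positive numbers. A *solitary wave* is a nonzero solution that depends on $\zeta=\tau-\eta/V$, with $0<V<1$, and tends to zero with its derivatives as $\zeta\to\pm\infty$. The set of velocities of such waves is denoted by $\mathfrak V$.

We recall the reduction in [3]. Put $a=V^2/(1-V^2)$ and $b=\sqrt{a(1+a)}$. The first two equations give $h=am+bq$ and $e=bm+aq$. The variables $Q=q$ and $M=(\beta bq+(1+\beta a)m)/(\omega_2\sqrt\beta)$ satisfy

$$Q''+A_{11}Q+A_{12}M+\gamma Q^3=0,\qquad M''+A_{12}Q+A_{22}M=0,\tag{2}$$

where the symmetric matrix $A$ has

$$A_{11}=\omega_1^2-\frac{(1-\beta)a}{1+\beta a},\quad A_{12}=-\frac{\omega_2\sqrt\beta\,b}{1+\beta a},\quad A_{22}=\frac{\omega_2^2}{1+\beta a},\quad \det A=\frac{\omega_2^2(\omega_1^2-a)}{1+\beta a}.\tag{3}$$

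Since $A_{12}\neq0$, the eigenvalues $\mu_1<\mu_2$ are analytic in $V$. We have $\mu_2>0$, while $\mu_1$ has a simple zero at the threshold $V_0=\omega_1/\sqrt{1+\omega_1^2}$. For $V\le V_0$ the matrix is nonnegative, and conservation of the energy of (2) excludes solitary waves.

Let $c_1,c_2$ be the squared first components of the unit eigenvectors, so that $c_j>0$ and $c_1+c_2=1$. For $V>V_0$ put $\lambda=\sqrt{-\mu_1}$ and $t=\lambda\zeta$. Write the contributions of the two eigenvectors to $Q$ as $\lambda x/\sqrt\gamma$ and $\lambda y/\sqrt\gamma$. Then (2) becomes

$$x''=x-c_1u^3,\qquad y''=-k^2y-c_2u^3,\qquad u=x+y,\qquad k^2=-\mu_2/\mu_1.\tag{4}$$

We write $\mathbf u=(x,y)$. As $V\downarrow V_0$, we have $k\to\infty$ and $c_1$ has a limit in $(0,1)$.

As in [3], a *hump* is a local maximum of $e$ that is at least half of the global maximum. We count humps for the sign of the wave with $q>0$.

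**Theorem.** *For all positive $\omega_1,\omega_2,\beta,\gamma$ the following statements hold.*

*(a) For each $V\in\mathfrak V$ the solitary wave is unique up to translation and sign. It is even about some point, and $q$ has no zeros.*

*(b) The set $\mathfrak V\subset(V_0,1)$ is countably infinite, and $\inf\mathfrak V=V_0$.*

*(c) Every $V_*\in\mathfrak V$ is a limit, both from above and from below, of velocities in $\mathfrak V$ whose waves split into two receding copies of the wave at $V_*$. Consequently $\mathfrak V$ is homeomorphic to $\mathbb Q$, and every neighborhood of $V_*$ contains velocities of waves with arbitrarily many humps.*

*(d) There is $V_1>V_0$ such that every solitary wave with $V<V_1$ has at least two humps.*

## 3 Solitary wave solutions

Put $z=y'+iky$. A solution of (4) that tends to the origin has zero energy:

$$\frac{x'^2}{c_1}+\frac{|z|^2}{c_2}+\frac{u^4}{2}=\frac{x^2}{c_1}.\tag{5}$$

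Thus $x$ never vanishes on a nonzero solution, and we take $x>0$. Since $0<A_{22}=\lambda^2(c_1k^2-c_2)$, the number $\vartheta=\sqrt{c_2/(c_1k^2)}$ is less than one. Identity (5) yields

$$|x'|\le x,\quad |z|\le\sqrt{c_2/c_1}\,x,\quad |y|\le\vartheta x,\quad(1-\vartheta)x\le u\le2x,\quad x\le\frac{\sqrt{2/c_1}}{(1-\vartheta)^2}.\tag{6}$$

These bounds are uniform on $(V_0,V']$ for any $V'<1$. They also give

$$x''\ge\tfrac9{16}x\qquad\text{whenever }x\le\tfrac15.\tag{7}$$

By (6) and (7), a solution that tends to zero as $t\to-\infty$ does so exponentially. It therefore lies on the one-dimensional unstable manifold. Up to translation and sign it is the solution $\Gamma_V(t)$ given for $t\ll0$ by series in odd powers of $r=e^t$:

$$x=r+\sum_{n\ge3}x_nr^n,\quad y=\sum_{n\ge3}y_nr^n,\qquad x_n=-\frac{c_1[u^3]_n}{n^2-1},\quad y_n=-\frac{c_2[u^3]_n}{n^2+k^2}.\tag{8}$$

Here $[u^3]_n$ is the $n$th coefficient of $u^3$. Suppose that $|c_1|/(n^2-1)+|c_2|/|n^2+k^2|\le B$ for all odd $n\ge3$. Then the series are majorized by the solution of $W=r+BW^3$, so they converge and satisfy

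$$|x|+|y|\le2|r|\qquad\text{for }|r|\le(9B)^{-1/2}.\tag{9}$$

Hence $\Gamma_V(t)$ is analytic in $(t,V)\in\mathbb R\times(V_0,1)$.

**Lemma 1.** *A velocity $V$ belongs to $\mathfrak V$ if and only if $\Gamma_V'(T)=0$ for some $T$. The time $T=T(V)$ is unique, $\Gamma_V$ is even about it, and $\Gamma_V''(T)\ne0$.*

*Proof.* If $\Gamma_V\to0$ as $t\to+\infty$, then $\Gamma_V(-t)$ is a translate of $\Gamma_V(t)$. This gives a center of symmetry $T$. Conversely, $\Gamma_V'(T)=0$ implies evenness about $T$ by reversibility. Two centers would make $\Gamma_V$ periodic, and $\Gamma_V''(T)=0$ would make it constant. ∎

Together with (6), this proves part (a).

Now fix $V_*\in\mathfrak V$ and put $\mathbf u_*(t)=\Gamma_{V_*}(T(V_*)+t)$. Let $\mathbf n$ be a unit vector orthogonal to $\mathbf u_*''(0)$. The equation $\Gamma_V'(t_1)\cdot\mathbf u_*''(0)=0$ defines an analytic function $t_1(V)$ near $V_*$, with $t_1(V_*)=T(V_*)$. The solutions $\mathbf u_V(t)=\Gamma_V(t_1(V)+t)$ have the following properties.

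1. $\mathbf u_V'(0)=d(V)\mathbf n$ for an analytic function $d$, which we call the *splitting*.
2. As $V\to V_*$, the functions $x,x',y$ converge to those of $\mathbf u_*$ uniformly on each half-line $t\le L$. Also $x\le Ce^t$ for $t\le0$.
3. Given $L$, for $V$ close to $V_*$ the vector $\mathbf u_V'(t)$ is nonzero for all $t\le L$ with $t\ne0$.

The last property follows from (8) near $-\infty$, from monotonicity of $\mathbf u_V'\cdot\mathbf u_*''(0)$ near $0$, and from continuity elsewhere.

The same construction works at the threshold. For $V_*=V_0$ put

$$\mathbf u_*=(\sqrt{2/c_1}\operatorname{sech}t,\ 0),\qquad \mathbf n=(0,1),\qquad D=\{t:\operatorname{Re}t\le0,\ |\operatorname{sech}t|\le4\},$$

with $c_1$ evaluated at $V_0$.

**Lemma 2.** *For $V>V_0$ close to $V_0$ there is an analytic function $t_1(V)$ for which properties 1–3 hold. Moreover, $\mathbf u_V$ is holomorphic near $D$, changes sign under $t\mapsto t+i\pi$, and tends to $\mathbf u_*$ uniformly on $D$.*

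*Proof.* As $k\to\infty$, the series (8) have a common majorant and converge termwise to a translate of $\mathbf u_*$. Shift time to remove this translation.

Since $|\cosh t|^2=\sinh^2\operatorname{Re}t+\cos^2\operatorname{Im}t$, the set $D$ has a neighborhood made of horizontal half-lines that stay away from the poles of $\operatorname{sech}$. On these half-lines, and on the real half-lines $t\le L$,

$$(y'\pm iky)'=\pm ik(y'\pm iky)-c_2u^3,\qquad\text{so}\qquad|y(t)|\le k^{-1}\int_{-\infty}^0|u(t+\sigma)|^3d\sigma.$$

Thus $y=O(1/k)$ as long as $u$ stays bounded. Gronwall's inequality for the $x$-equation then gives existence and uniform convergence. Holomorphy follows from holomorphic dependence on initial data, and the sign change is inherited from (8). Finally, $x_*'$ has exactly one real zero, which is simple. It persists and defines $t_1(V)$. ∎

## 4 Doubling of pulses

When $d\neq0$, the orbit misses the equilibrium and turns around near it. We show that the phase of the oscillator $y$ at this turning point grows without bound as $V\to V_*$.

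**Lemma 3.** *Let $V_*\in\mathfrak V\cup\{V_0\}$, and let $I\subset(V_0,1)$ be an open interval with endpoint $V_*$ on which $d\ne0$. After shrinking $I$, there is a continuous function $\ell(V)$, tending to infinity as $V\to V_*$, such that:*

- *$x'(\ell)=0<x''(\ell)$, and $\mathbf u_V'\neq0$ on $(-\infty,\ell)$;*
- *$\mathbf u_V-\mathbf u_*\to0$ uniformly on $(-\infty,\ell]$;*
- *$y'(\ell)$ changes sign infinitely often as $V\to V_*$.*

*Proof.* Choose $L>0$ with $x_*(L)<1/5$ and $x_*'<0$ on $[L,\infty)$. Let $\ell$ be the first zero of $x'$ after $L$. By property 3, $\mathbf u_V'$ has no zero before $\ell$. If $\ell$ were infinite, (7) would force $x\to0$, contrary to Lemma 1. By (7), $x''(\ell)>0$, so $\ell$ is continuous. By property 2 it tends to infinity.

Inequality (7) and $x'(\ell)=0$ show that $x(t)/\cosh\frac34(\ell-t)$ is nonincreasing on $[L,\ell]$. Together with (6), this gives

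$$C^{-1}e^{-t}\le x(t)\le Ce^{-3t/4},\qquad0\le t\le\ell.\tag{10}$$

The first two assertions follow.

Let $\tilde{\mathbf u}(t)=\mathbf u_V(-t)$ and $(X,Y)=(\mathbf u_V-\tilde{\mathbf u})/(2d)$. Then

$$X''=X-c_1g(X+Y),\qquad Y''=-k^2Y-c_2g(X+Y),\qquad g=u^2+u\tilde u+\tilde u^2,\tag{11}$$

with $(X,Y)(0)=0$ and $(X',Y')(0)=\mathbf n$. On $[0,\ell]$ we have $g\le Ce^{-3t/2}$. Put $Z=Y'+ikY$. Gronwall's inequality gives $|X|+|X'|+|Z|\le Ce^t$, uniformly in $k$. Hence the integrand in

$$e^{-ik\ell}Z(\ell)=Z(0)-c_2\int_0^\ell e^{-ikt}g(X+Y)\,dt\tag{12}$$

is bounded by $Ce^{-t/2}$. We claim that (12) has a nonzero limit $Z_\infty$ as $V\to V_*$.

If $V_*=V_0$, then $Y=O(e^t/k)$. Since $X$ has zero initial data, also $X=O(e^t/k)$. Thus $Z_\infty=Z(0)=1$.

If $V_*\in\mathfrak V$, dominated convergence gives $Z_\infty=\lim_{t\to\infty}e^{-ikt}Z(t)$, computed for the solution of (11) with $V=V_*$ and $g=3u_*^2$. This coefficient is integrable. By Levinson's theorem [16, Ch. 3, Thm 8.1], there is a basis of solutions asymptotic to the free modes $e^{t}$, $e^{-t}$, $e^{\pm ikt}$. The decaying one is a multiple of $\mathbf u_*'$. The Wronskian

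$$\frac{X'x_*'-Xx_*''}{c_1}+\frac{Y'y_*'-Yy_*''}{c_2}$$

is constant and vanishes at $t=0$, so $(X,Y)$ contains no growing mode. If $Z_\infty=0$, it contains no oscillatory mode either and is a multiple of $\mathbf u_*'$. This is impossible because $\mathbf n\perp\mathbf u_*''(0)$. The claim follows.

Finally, $z(\ell)=\tilde z(\ell)+2dZ(\ell)$, where $\tilde z=\tilde y'+ik\tilde y$ satisfies $|\tilde z(\ell)|\le\int_\ell^\infty\tilde u^3\le Ce^{-3\ell}$. On the other hand, (5) and (10) give $|z(\ell)|\ge C^{-1}e^{-\ell}$, because $x'(\ell)=0$ and $x(\ell)$ is small. Therefore

$$z(\ell)=2d\,Z_\infty e^{ik\ell}(1+o(1)).$$

The sign of $d$ is constant on $I$, and $k\ell\to\infty$ continuously. Hence $y'(\ell)=\operatorname{Re}z(\ell)$ changes sign infinitely often. ∎

At each zero of $y'(\ell)$, Lemma 1 gives a solitary wave centered at $\ell$. It is uniformly close to $\mathbf u_*(t)+\mathbf u_*(t-2\ell)$.

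## 5 Continuation below the threshold

For $0<V<V_0$ we keep the system (4), now with $k^2=-\kappa^2$ and $\kappa=\sqrt{\mu_2/\mu_1}>1$. It arises from (2) when both $\zeta$ and the fields are made imaginary. With $G_\kappa(t)=e^{-\kappa|t|}/(2\kappa)$, its bounded solutions are $x=c_1\hat x$, $y=c_2\hat y$, where

$$\hat x=G_1*u^3,\qquad\hat y=G_\kappa*u^3,\qquad u=c_1\hat x+c_2\hat y.\tag{13}$$

A *bell* is a solution of (13) for which $u$ is positive, even, nonincreasing on $[0,\infty)$ and tends to zero. We allow the limiting values $c_j=0$ and $\kappa=1$ in this definition. A bell is *pure* if, for $t\ll0$, both $\hat x$ and $\hat y$ are convergent series in odd powers of $e^t$.

Section 6 will show that one-hump waves accumulating at $V_0$ would produce pure bells for all $V$ slightly below $V_0$. Here we rule this out.

**Proposition 4.** *There is no $V'<V_0$ such that a pure bell exists for every $V\in(V',V_0)$.*

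*Proof. Step 1: compactness.* A bell satisfies $u-u^3\le u''\le\kappa^2u-u^3$. Multiplying by $u'$ and integrating over $(t,\infty)$, $t\ge0$, gives

$$u^2-\tfrac12u^4\le u'^2\le\kappa^2u^2-\tfrac12u^4,\qquad\text{hence}\qquad\sqrt2\,e^{-\kappa|t|}\le u\le\sqrt2\,\kappa.\tag{14}$$

A sequence of bells with bounded $\kappa$ thus has a subsequence converging locally uniformly to a positive even solution of (13), monotone on $[0,\infty)$. The limit inherits the energy identity

$$c_1(\hat x'^2-\hat x^2)+c_2(\hat y'^2-\kappa^2\hat y^2)+\tfrac12u^4=0.$$

By (13), the left side tends to $-u(\infty)^4/2$ as $t\to\infty$. So $u(\infty)=0$, and the limit is a bell. By this compactness there is a common time after which $u\le1$. Then (14) gives $u\le Ce^{-|t|}$ uniformly.

In particular, $\hat x,\hat y$ and their derivatives are uniformly small for $t\le-t_0$, with $t_0$ large. Solving their differential equations along vertical segments extends them holomorphically, with a uniform bound, to $\operatorname{Re}t<-t_0$, $|\operatorname{Im}t|<4$. For pure bells the extensions are therefore uniformly bounded holomorphic functions of $e^t$ on a fixed disc. It follows that each Taylor coefficient is uniformly bounded, and that limits of pure bells are pure.

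Call $V$ *resonant* if $\kappa$ is an odd integer. Since $\kappa(V)$ is analytic and nonconstant, resonant velocities are isolated in $(0,V_0)$. At a nonresonant $V$, a pure bell equals $\Gamma_V(T+t)$, with $\Gamma_V$ defined by (8) and

$$e^T=\frac{c_1}{2}\int e^{-\sigma}u^3(\sigma)\,d\sigma,\qquad C^{-1}c_1\le e^T\le Cc_1.\tag{15}$$

*Step 2: continuation.* Suppose that pure bells exist on $(V_*,V_0)$, where $V_*>0$. We show that they also exist in a neighborhood of $V_*$.

The coefficients in (8) are meromorphic in $V$. By Step 1 and (15) each stays bounded as $V\downarrow V_*$, so none has a pole at $V_*$. At most one denominator in (8) vanishes there. The majorant $W=r+BW^3$, with $B$ enlarged to cover that one coefficient, shows that $\Gamma_V$ is analytic in $V$ near $V_*$. By Step 1, $\Gamma_{V_*}(T_*+t)$ is a bell, where $T_*$ is a limit point of $T$.

With $K=c_1G_1+c_2G_\kappa$, every bell satisfies

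$$u'(t)=\int_0^\infty[K(t-\sigma)-K(t+\sigma)](u^3)'(\sigma)\,d\sigma.$$

Hence $u'<0$ for $t>0$, and $u''(0)<0$. So the $u'$-component of $\Gamma_V$ has an analytic zero $t_1(V)$ near $T_*$. Before that zero $u'>0$: near $-\infty$ by (8), and elsewhere by continuity and simplicity of the zero.

The analytic function $x'(t_1(V))$ vanishes along a sequence $V\downarrow V_*$, hence identically. Thus $\Gamma_V(t_1(V)+t)$ is even, and it is a pure bell for all $V$ near $V_*$. Consequently, if the proposition were false, pure bells would exist on all of $(0,V_0)$.

*Step 3: the limit $V\to0$.* In this limit $A\to\operatorname{diag}(\omega_1^2,\omega_2^2)$, and $\kappa$ has a finite limit $\kappa_0$. We take $V$ nonresonant and distinguish three cases.

If $\omega_1=\omega_2$, then $1<\kappa<3$ for small $V$. By (13), $y\ge ce^{\kappa t}$ for $t<0$ with some $c>0$, whereas (8) gives $y=O(e^{3t})$. This is a contradiction.

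If $\omega_1<\omega_2$, then $c_2\to0$ and $\kappa_0>1$. The limiting bell is $u=\sqrt2\operatorname{sech}t$, and it is pure. Hence the transform $\int e^{-pt}\hat y\,dt$ continues to $\operatorname{Re}p>0$ with at most simple poles, all at odd integers. But by (13) this transform equals

$$\frac{\sqrt2\,\pi(1-p^2)}{(\kappa_0^2-p^2)\cos(\pi p/2)}.$$

It has a pole at $p=\kappa_0$, which is double if $\kappa_0$ is an odd integer. This is again a contradiction.

If $\omega_1>\omega_2$, then $c_1=O(A_{12}^2)=O(a)$. By (3), the quantity

$$\frac{\kappa^2}{(1+\kappa^2)^2}=\frac{\det A}{(\operatorname{tr}A)^2}$$

is a nonconstant rational function of $a$ of degree at most two. Therefore $|\kappa-\kappa_0|\ge ca^2$ for small $a$, and (9) holds with $B=Ca^{-2}$. By (15), $e^T\le Ca$. For a sufficiently large fixed $t_0$, estimate (9) thus applies at $r=e^{T-t_0}$ and gives $u(-t_0)\le Ca\to0$. This contradicts (14). ∎

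## 6 Absence of one-hump waves near the threshold

**Proposition 5.** *The splitting $d(V)$ of Lemma 2 is nonzero for all $V>V_0$ sufficiently close to $V_0$.*

*Proof.* The quantity $\varepsilon=k^{-2}=-\mu_1/\mu_2$ is an analytic coordinate near $V_0$. Thus $c_1,c_2$ are holomorphic in $\varepsilon$ near $0$, and we may take $k$ large and complex.

Put $s=\operatorname{sech}t$. Let $\mathcal A_R$ be the space of odd series $f=\sum f_ns^n$ with $\|f\|_R=\sum|f_n|R^n<\infty$. This norm is submultiplicative. All indices $n$ below are odd.

*Step 1: the linear oscillator.* Since $(s^n)''=n^2s^n-n(n+1)s^{n+2}$, the equation $y''+k^2y=f$ reads

$$(k^2+n^2)y_n-(n-1)(n-2)y_{n-2}=f_n,\qquad n=1,3,\dots\tag{16}$$

Put $\rho_n=(n-1)(n-2)R^2/|k^2+n^2|$. For odd $N\ge15$ and $R\ge3$, call the pair $(N,R)$ *adapted* to $k$ if

$$|k|\le NR\le\tfrac32|k|,\qquad\rho_n\le1\ \text{ for }n<N,\qquad\rho_n\ge1\ \text{ for }n>N.$$

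We need two sources of adapted pairs.

(A) Let $k>0$ and $3\le R\le k/N_0$, where $N_0\ge15$. Then $\rho_n$ increases from $0$ to $R^2$. Let $N$ be the first index with $\rho_N\ge1$. Then $NR\ge k$, so $N\ge N_0$. Also $\rho_{N-2}<1$ gives $k^2>R^2[(N-3)(N-4)-N^2/9]\ge\frac49N^2R^2$. Thus $(N,R)$ is adapted.

(B) For complex $k$, the pair is adapted if $R\ge N$ and $(N-1)R\le|k|\le NR$. Indeed, $(n-1)(n-2)R^2+n^2\le(N-1)^2R^2$ for $n<N$, and $(n-1)(n-2)R^2-n^2\ge N^2R^2$ for $n>N$.

For an adapted pair, omit equation $n=N$ from (16). Write $Y_n=|y_n|R^n$ and $F_n=|f_n|R^n$. Solving forward for $n<N$ and backward for $n>N$ gives

$$Y_n\le Y_{n-2}+\frac{3F_n}{N^2R^2}\quad(n<N),\qquad Y_{n-2}\le\frac{Y_n}{\rho_n}+\frac{F_n}{N^2R^2}\quad(n>N).$$

Moreover $\rho_n\ge2$ for $n>3N$. So the backward recursion is solved by a convergent Neumann series, with sum of norm at most $N+2$. The remaining equations therefore have a unique solution in $\mathcal A_R$, and

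$$\|y\|_R\le\frac{3\|f\|_R}{NR^2}.\tag{17}$$

*Step 2: the nonlinear problem.* Put $u_0=\sqrt{2/c_1}\,s$, $x=u_0+v$ and $w=v+y$. The first equation of (4) becomes

$$v''-v+6s^2v=p,\qquad p=-c_1(3u_0^2y+3u_0w^2+w^3).$$

In coefficients this is $(n+1)[(n-1)v_n-(n-4)v_{n-2}]=p_n$ for $n\ge3$. Since $(n-1)/|n-4|\le4$ and $R\ge3$, backward recursion gives a unique solution, with $\|v\|_R\le\|p\|_R/R^2$.

Given $w$, compute $y$ from Step 1 with $f=-c_2(u_0+w)^3$, then compute $v$, and map $w$ to $v+y$. Use the norm $|w|_R=\|w\|_R/R$. For $|w|_R\le\delta\le1$, the image has norm at most $C(N^{-1}+\delta^2)$, and the Lipschitz constant is at most $C(N^{-1}+\delta)$. Here $C$ is independent of $k,N,R$.

Fix $\delta<1$ small and then an odd $N_0$ large. For every adapted pair with $N\ge N_0$, the map is a contraction of the ball $|w|_R\le\delta$ into the ball $|w|_R\le\delta/2$.

Now take $N=N_0$ and $R=|k|/N_0$, as (B) permits for large $|k|$. Let $\Theta(\varepsilon)$ be the residual of the omitted equation at the fixed point. If $\Theta=0$, the fixed point solves (4).

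For fixed $R$, the fixed point is holomorphic in $\varepsilon$ inside the annulus in (B). It does not depend on the admissible $R$, by uniqueness and because $|w|_R$ increases with $R$. Also $y_n=O(R^{1-n})$ and $f_{N_0}=O(R^{3-N_0})$, so $\Theta$ is bounded. Hence $\Theta$ is holomorphic in a full neighborhood of $\varepsilon=0$.

*Step 3: if $d(V)=0$ and $V$ is close to $V_0$, then $\Theta=0$.* In this case $\mathbf u_V$ is even. By Lemma 2 and reflection, it extends to $\{|\operatorname{sech}t|<4\}$ as a bounded even holomorphic function that changes sign under $t\mapsto t+i\pi$. Such a function is an odd holomorphic function of $s$ on $|s|<4$. Lemma 2 and Cauchy's estimates give $|w|_3\le\delta$.

Let $R_c\ge4$ be the smaller of the radii of convergence of $x$ and $y$. For $3\le R<R_c$ with $R\le k/N_0$, the function $w$ is a fixed point for the pair supplied by (A). So $|w|_R\le\delta$ implies $|w|_R\le\delta/2$. By continuity in $R$, the bound holds throughout this range.

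If $R_c\le k/N_0$, then $x$ and $y$ are bounded on $|s|<R_c$ by (17). As a system in the variable $s$, (4) is regular away from $s=0,\pm1$. The solution would then continue across the circle $|s|=R_c$, which is impossible. Hence $R_c>k/N_0$. By uniqueness, $w$ is the fixed point that defines $\Theta$, and $\Theta=0$.

*Step 4: conclusion.* If zeros of $d$ accumulated at $V_0$, then $\Theta$ would vanish identically. For every small $\varepsilon<0$ the fixed point would solve (4), and it would be real by uniqueness. On $0\le s\le1$,

$$du/ds\ge\sqrt2-\delta-3\delta/R^2>0.$$

Thus $u$ is a bell. It is pure because $s=2e^t/(1+e^{2t})$. This contradicts Proposition 4. ∎

## 7 Structure of the velocity spectrum

**Proposition 6.** *There is no open interval in $\mathfrak V$ on which $T(V)$ is continuous.*

*Proof.* Let $J$ be a maximal such interval, with left endpoint $V_*$. By property 3, $T$ coincides locally with a function $t_1$, so it is analytic on $J$.

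Suppose first that $V_*>V_0$. We show that $V_*\in\mathfrak V$. For $V\in J$ consider the action of the wave,

$$S(V)=\int\Big(\frac{x'^2+x^2}{c_1}+\frac{y'^2-k^2y^2}{c_2}-\frac{u^4}{2}\Big)dt.$$

Multiplying the equations (4) by $x$ and $y$ and integrating gives

$$S=\tfrac12\int u^4\,dt,\qquad\int x^2dt\le c_1\int xu^3dt\le CS,$$

where the last inequality uses (6). The centered wave and its $V$-derivative decay exponentially, by (8) and evenness. Since the wave is a critical point of the action, only the explicit dependence of $c_1,c_2,k$ on $V$ contributes to $S'$. By (6),

$$|S'(V)|\le C\int x^2dt\le CS(V)$$

uniformly near $V_*$. Thus $S$ stays bounded as $V\downarrow V_*$. By Fatou's lemma, the $x$-component of $\Gamma_{V_*}$ is square integrable. Its derivative is bounded, so it tends to zero, and $V_*\in\mathfrak V$.

The splitting at $V_*$ is not identically zero, since otherwise $J$ would extend past $V_*$. So $d\ne0$ on an interval $I\subset J$ adjacent to $V_*$. If instead $V_*=V_0$, the same is true by Proposition 5.

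In both cases Lemma 3 applies. Consider the set of $V\in I$ with $T(V)=t_1(V)+\ell(V)$. It is closed in $I$. It is also open, because both sides are continuous zeros of $x'$, and this zero is simple. By Lemma 1 it is exactly the zero set of $y'(\ell)$. By Lemma 3 it is neither empty nor all of $I$, which is impossible. ∎

*Proof of the Theorem.* Part (a) was proved in Section 3. Proposition 6 shows that the splitting at any $V_*\in\mathfrak V$ is not identically zero. By analyticity, $V_*$ is an isolated zero of $d$.

(b) For each $j$, the set

$$\{V\in\mathfrak V:\ |T(V)|\le j,\ \ V_0+1/j\le V\le1-1/j\}$$

is compact by Lemma 1. By property 3, its points near any one of its members $V_*$ are zeros of the splitting at $V_*$. So the set is finite, and $\mathfrak V$ is countable. Proposition 5 and Lemma 3 give a sequence in $\mathfrak V$ decreasing to $V_0$.

(c) Apply Lemma 3 on each side of $V_*$. This gives the doubled waves and shows that $\mathfrak V$ has no isolated points. A nonempty countable metric space without isolated points is homeomorphic to $\mathbb Q$ [17].

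The electric field is

$$e=\frac{\lambda}{\sqrt\gamma}\big[(\omega_1^2-\mu_1)x+(\omega_1^2-\mu_2)y\big].\tag{18}$$

Its maximum is positive, since $\int e\,d\zeta=\int(\omega_1^2q+\gamma q^3)\,d\zeta>0$. Doubling $j$ times, with sufficiently small changes of velocity, gives a wave with at least $2^j$ humps.

(d) Let $V\in\mathfrak V$ be close to $V_0$. By Proposition 5 and Lemma 3, the center of the wave lies at or beyond $\ell$. The wave therefore contains a pulse close to $\mathbf u_*$ and, far from it, the mirror image of this pulse. As $V\downarrow V_0$ we have $\vartheta\to0$. So (6) gives $y=o(1)$ and $x\le\sqrt{2/c_1}+o(1)$ along the whole wave. By (18), each of the two pulses carries a local maximum of $e$ whose ratio to the global maximum tends to one. ∎

## 8 Concluding Remarks

For every choice of positive parameters, the Maxwell-Duffing-Lorentz model has infinitely many solitary waves, and all of them are symmetric. Their velocities contain no interval and no isolated point. In particular, only countably many velocities in the band reported in [3] carry exact solitary waves.

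A likely explanation of that band is the exponential smallness of the splitting [8, 9]. For the parameters of [3] at $V=0.7642$, formula (3) gives $k\approx6.4$. The expected exponential factor in the residual kinetic energy is then $e^{-\pi k}\approx2\times10^{-9}$, which a minimization with finite tolerance may read as zero. This explanation is heuristic and is not used in the proofs.

The argument gives no explicit value of $V_1$ and says nothing about dynamical stability. Whether $\mathfrak V$ accumulates at $V=1$, and whether it is dense in $(V_0,1)$, are not decided here.
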